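\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assu}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Energy Transfer and Radiation in Hamiltonian Nonlinear Klein--Gordon Equations: the Decay Law for Arbitrary Small Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

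\begin{abstract}
We study the cubic Klein--Gordon equation with a potential in three dimensions. The operator $B=\sqrt{-\Delta+V+m^2}$ may have any number of possibly degenerate eigenvalues $\omega_1>\dots>\omega_n$, with $(2N_j-1)\omega_j<m<(2N_j+1)\omega_j$. Lei, Liu and Yang obtained the sharp decay rate $t^{-1/(4N_n)}$ for specially prepared data. We prove a two-sided decay law for \emph{all} small data, uniformly in time and in the data. It shows that a small smooth solution decays either exactly like one of the powers $t^{-1/(4N_j)}$, or at least like $t^{-3/2}$. Every one of these cases occurs, the last one precisely on a Lipschitz graph of finite codimension. We need only one Fermi Golden Rule condition for each value of $N_j$. The law extends to weighted energy spaces, where the optimal weight for the rate $t^{-1/(4N_n)}$ is $|x|^{1/(4N_n)}$.
\end{abstract}

\tableofcontents

\section{Introduction}
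We consider real solutions of
\begin{equation}\label{NLKG}
\partial_t^2u-\Delta u+m^2u+V(x)u=\lambda u^3,\qquad x\in\mathbb R^3,\qquad \vec u:=(u,\partial_tu),\quad \vec u(0)=\vec u_0,
\end{equation}
with a fixed $\lambda\ne0$. We suppose that $B^2=-\Delta+V+m^2$ is positive. The spectrum of $B$ then consists of $[m,\infty)$ and of eigenvalues $m>\omega_1>\dots>\omega_n>0$ with multiplicities $l_j$. Let $P_c$ and $P_d$ be the projections onto the continuous and the discrete part. For $\lambda=0$ the discrete part of a solution oscillates forever. For $\lambda\neq0$ its harmonics reach the continuous spectrum, and it slowly loses its energy to radiation.

This instability was found by Sigal \cite{Si}. Soffer and Weinstein \cite{SW} obtained the rate $t^{-1/4}$ for one simple eigenvalue above $m/3$; see also An--Soffer \cite{AS}, and L\'eger--Pusateri \cite{LP} for a quadratic nonlinearity. Bambusi and Cuccagna \cite{BC} proved scattering in the energy space for arbitrarily many eigenvalues, without a rate. For one simple eigenvalue in $(\frac m{2N+1},\frac m{2N-1})$, Lei, Liu and Yang \cite{LLY1} showed that an amplitude $a$ evolves like
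\[
Y_N(a,t):=\frac{a}{(1+a^{4N}t)^{1/(4N)}}\approx\min\{a,\,t^{-1/(4N)}\}.
\]
Recent results for a single mode in two dimensions and in one dimension are \cite{Fan} and \cite{CDKP}.

To our knowledge the best result on rates for several eigenvalues is the main theorem of \cite{LLY}. Let $N_j$ be as in the abstract and $\alpha_j=\min\{N_n/N_j,3\}$. That theorem treats data of size $\epsilon$ in $W^{100N_n,1}\cap H^{100N_n}$ whose continuous part is $O(\epsilon^3)$ and whose $j$-th mode is $O(\epsilon^{\alpha_j})$. With $Y=Y_{N_n}(\epsilon,t)$, it states that the discrete part is comparable to $Y$, the $j$-th mode is $O(Y^{\alpha_j})$, and the continuous part is $O(Y^3)$ in $L^\infty$. For other data only an upper bound is indicated there.

Here we determine the decay without any preparation of the data. The lower bound of \cite{LLY} then fails in general, and it is replaced by a finite list of rates. For the Schr\"odinger equation with two bound states, the distinction between resonance dominated and radiation dominated solutions, and a classification of small solutions, are due to Tsai and Yau \cite{TY1,TY2}.

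\subsection{Main Result}
Let $\cN=\{N_1,\dots,N_n\}$. The modes with $N_j=N$ form the \emph{class} $N$, and $P_N$ is the corresponding spectral projection. The symbols $P_{\le N}$ and $P_{>N}$ denote sums over classes. For $\theta\in\mathbb Z^n$ we put $|\theta|=\sum|\theta_j|$.

\begin{assu}\label{assu}
\leavevmode
\begin{itemize}
\item[(V1)] $V$ is a real Schwartz function.
\item[(V2)] Zero is neither an eigenvalue nor a resonance of $-\Delta+V$.
\item[(V3)] There are integers $N_j\ge1$ with $(2N_j-1)\omega_j<m<(2N_j+1)\omega_j$.
\item[(V4$'$)] $\omega\cdot\theta\ne m$ if $|\theta|$ is odd and at most $2N_n+1$.
\item[(V5$'$)] If $\omega\cdot\theta=0$ with $|\theta|$ even and at most $4N_n+2$, then for each $N\in\cN$ the sum $\sum_{N_j=N}\omega_j\theta_j$ vanishes and $\sum_{N_j=N}\theta_j$ is even.
\item[(V6$'$)] Each class satisfies the Fermi Golden Rule on its own (Assumption \ref{FGR}).
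\end{itemize}
\end{assu}

The last three conditions follow from the hypotheses (V4)--(V6) of \cite{LLY}. There, (V4) is (V4$'$) up to order $100N_n$. Condition (V5) forbids every relation $\omega\cdot\theta=0$ with $0<|\theta|\le100N_n$ even, whereas (V5$'$) allows all resonances inside a class. Condition (V6), recalled in Section \ref{sec:FGR}, requires a positive definite matrix for every minimal resonance, including those that mix different classes.

With $\cH=H^1\times L^2$, we measure the data in one of the norms
\[
\|\vec v\|_X=\sum_{i=0,1}\|v_i\|_{W^{8,1}\cap H^8},\qquad
\|\vec v\|_s=\sup_{R\ge0}\,(1+R)^s\|\vec v\|_{\cH(|x|>R)} .
\]

\begin{thm}[Decay law]\label{main}
Let Assumption \ref{assu} hold. Consider either
\[
\text{\rm(a)}\quad \|\cdot\|_*=\|\cdot\|_X,\ \ \varsigma=\tfrac32,\qquad\text{or}\qquad
\text{\rm(b)}\quad \|\cdot\|_*=\|\cdot\|_s,\ \ \varsigma=s\in[0,\tfrac13).
\]
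There are $\epsilon_0,\delta>0$ with the following property. Let $0<\epsilon:=\|\vec u_0\|_*\le\epsilon_0$, and put
\[
\beta=\|P_c\vec u_0\|_*+\epsilon^3,\qquad \rho_*(t)=\beta(1+t)^{-\varsigma}.
\]
Then there are numbers $0\le a_N\lesssim\epsilon$ such that, with $S(t)=\sum_{N\in\cN}Y_N(a_N,t)$, the following statements hold for all $t\ge0$, with constants independent of the solution.
\begin{itemize}
\item[(i)] $\|P_d\vec u(t)\|_\cH+\rho_*(t)\approx S(t)+\rho_*(t)$.
\item[(ii)] If $\varsigma\ge\frac1{4N_n}$, then $\|P_d\vec u(t)\|_\cH\lesssim Y_{N_n}(\epsilon,t)$. If moreover $\|(1-P_{N_n})\vec u_0\|_*\le\delta\epsilon$, then $\|P_d\vec u(t)\|_\cH\approx Y_{N_n}(\epsilon,t)$.
\item[(iii)] In case {\rm(a)}, $\|P_c\vec u(t)\|_\infty\lesssim S(t)^3+\rho_*(t)$, and $\|\vec u(t)\|_\infty+\rho_*(t)\approx S(t)+\rho_*(t)$.
\item[(iv)] In case {\rm(a)}, if also {\rm(V5)} and {\rm(V6)} hold, then for every $N\in\cN$
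\[
\|P_{\le N}\vec u(t)\|_\cH\lesssim\min\big\{\beta+\|P_{\le N}\vec u_0\|_\cH,\ t^{-1/(4N)}+S(t)^3\big\}.
\]
\end{itemize}
\end{thm}

In case (a), the \emph{type} of a solution is the largest $N$ with $a_N>0$. It is $0$ if all $a_N$ vanish or if $u=0$.

\begin{thm}[Classification]\label{class}
Let Assumption \ref{assu} hold and consider data with $\|\vec u_0\|_X\le\epsilon_0$.
\begin{itemize}
\item[(i)] A solution of type $N\ge1$ satisfies $\|\vec u(t)\|_\infty\approx t^{-1/(4N)}$ for all large $t$, with constants independent of the solution. A solution of type $0$ satisfies $\|\vec u(t)\|_\infty\lesssim\beta(1+t)^{-3/2}$.
\item[(ii)] Every type in $\{0\}\cup\cN$ is attained by arbitrarily small nonzero data. For each $N$, the data of type at least $N$ form a relatively open set.
\item[(iii)] For every sufficiently small $\vec h\in P_cX$ there is exactly one datum of type $0$ with $P_c\vec u_0=\vec h$, and it is a Lipschitz function of $\vec h$. Thus these data form a graph of codimension $2\sum l_j$.
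\end{itemize}
\end{thm}

\begin{prop}[Optimality of the weight]\label{opt}
Let $s\ge0$ and let $\epsilon$ be small. For every $T\ge0$ there is a solution with $\|\vec u_0\|_s\le\epsilon$ and $\|P_d\vec u(T)\|_\cH\gtrsim\epsilon(1+T)^{-s}$. Hence the bound $O(t^{-1/(4N_n)})$ holds uniformly on a small ball of $\|\cdot\|_s$ if and only if $s\ge\frac1{4N_n}$.
\end{prop}

\begin{rem}
For the data of \cite{LLY} we have $\beta\lesssim\epsilon^3$ and $\|P_{\le N_j}\vec u_0\|_\cH\lesssim\epsilon^{\alpha_j}$. Parts (ii), (iii) and (iv) of Theorem \ref{main} then give the three estimates of that paper, the lower bound being read for the pair $(u,\partial_tu)$.
\end{rem}

\begin{rem}
Symmetry can rule out (V6). Let $V$ be radial, with an eigenvalue above $m/3$ of angular momentum $2$. The $35$ cubic monomials in its five eigenfunctions lie in a space of dimension $28$, namely a fixed radial function times the homogeneous polynomials of degree six. The corresponding matrix in (V6) is therefore singular. Condition (V6$'$) does not ask for linear independence.
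\end{rem}

\begin{rem}
We do not decide whether the data of type $N_n$ are dense. Threshold resonances and resonances between different classes are not treated.
\end{rem}

\subsection{Difficulties, New Ingredients and the Sketch of the Proof}
\subsubsection{A Reduced Normal Form}
We start from the Birkhoff normal form of \cite{BC,LLY}. Without the mixed Fermi Golden Rule conditions, some couplings $G_\Omega$ between the modes and the continuum might produce errors but no damping. We remove such couplings by further canonical transformations. What is left is controlled by the damping. The time derivative of $G_\Omega$ is handled by an interpolation inequality in Lyapunov form, a device familiar from hypocoercivity \cite{Vi}.

\subsubsection{A Functional for Lower Bounds}
Let $E$ be the energy of the modes, and $E_{<N}$ that of the classes below $N$. Such partial energies are the renormalized variables of \cite{LLY}, where they yield upper bounds. For lower bounds we use $L_N=E-AE_{<N}$ with $A$ large. Every resonance of degree less than $2N+1$ takes energy from the classes below $N$, and so it \emph{increases} $L_N$. Once $L_N$ is comparable to $E$, it obeys $\dot L_N\gtrsim-L_N^{2N+1}$ up to radiation terms. Before that time the faster classes carry a fixed share of the energy and impose their own rate. This alternative produces the decay law.

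\subsubsection{Memory of the Radiation}
The actual size of the solution is not known in advance, so errors must be measured against $E$ itself. We use time weights adapted to the time of observation, and close the argument by a bootstrap on a doubling property of $E$. This step needs only the energy norm and $L^3_tL^6_x$.

\subsection{Structure of the Paper}
Section \ref{sec:pre} contains the linear estimates and Section \ref{sec:nf} the normal form. The energy balance is derived in Section \ref{sec:bal}, and the radiation is estimated in Section \ref{sec:rad}. Section \ref{sec:ode} proves the decay law and Section \ref{sec:smooth} refines it for smooth data. Section \ref{sec:end} completes the proofs.

\subsection{Notations}
Constants depend only on $V,m,\lambda,s$ unless a subscript says otherwise. We write $\langle f,g\rangle=\int f\bar g$ and $[f]=\|\jx^{-4}f\|_2$. Any norm on a fixed finite dimensional space is written $|\cdot|$. Convolution in time means $\int_0^t$, and
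\[
K_0(t)=(1+t)^{-3/2},\qquad K(t)=(1+t)^{-9/8},\qquad K_1(t)=t^{-5/6}.
\]
In case (a) we set $s=3/10$. In both cases we put
\[
\rho(t)=\beta(1+t)^{-s},\qquad p=\max\{s,\tfrac14\},\qquad w_T(t)=\min\Big\{1,\frac{1+t}{1+T}\Big\}^{q},
\]
with a fixed $q\in(p,\frac13)$.

\section{Preliminaries: Linear Theory and Global Well-posedness}\label{sec:pre}
\subsection{Linear Dispersive Estimates}
We use the following standard mapping properties. The powers $B^a$ act on polynomially weighted Sobolev spaces as $\langle\nabla\rangle^a$ does, and $\|B^a\phi\|_r\approx\|\phi\|_{W^{a,r}}$ for $1<r<\infty$. For $\Omega<m$ the operator $(B-\Omega)^{-1}$ preserves $P_c\cS$. For $\Omega>m$ we put $R_\Omega=(B-\Omega-\ii0)^{-1}P_c$.

\begin{lem}
Under {\rm(V1)} and {\rm(V2)}, for $t>0$,
\begin{align}
\|\e^{-\ii tB}B^{-a}P_c\|_{L^{r'}\to L^r}&\lesssim(1+t)^{-3(\frac12-\frac1r)},&&a\ge4,\ 2\le r\le\infty,\label{d1}\\
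\|\e^{-\ii tB}B^{-(4+\vartheta)/3}P_c\|_{L^{6/5}\to L^6}&\lesssim t^{-(2+\vartheta)/3},&&0\le\vartheta\le1,\label{d2}\\
[\e^{-\ii tB}P_c\phi]&\lesssim K_0(t)\|\jx^4\phi\|_2,\label{d3}\\
[\e^{-\ii tB}R_\Omega\Phi]&\le C_{\Omega,\Phi}(1+t)^{-6/5},&&\Phi\in P_c\cS,\ \Omega>m.\label{d4}
\end{align}
\end{lem}
The first two bounds are the free estimates \cite{Br}, transferred by the $L^r$ boundedness of the wave operators \cite{Ya}. The third is the main theorem of \cite{KK}, and the fourth is the singular resolvent estimate of \cite{SW}. By the $TT^*$ argument, \eqref{d2} with $\vartheta=0$ gives
\begin{equation}\label{str}
\|\e^{-\ii tB}P_c\phi\|_{L^3_tL^6_x}\lesssim\|\phi\|_{H^{2/3}}.
\end{equation}
In the same way \eqref{d3} shows that a solution of $\ii\dot\phi=B\phi+P_c(F_1+F_2)$ in the range of $P_c$ obeys
\begin{equation}\label{kato}
\|\phi\|_{L^\infty L^2}+\|[\phi]\|_{L^2_t}\lesssim\|\phi(0)\|_2+\|\jx^4F_1\|_{L^2L^2}+\|F_2\|_{L^1L^2}.
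\end{equation}

\subsection{Weights in Time}
\begin{lem}\label{conv}
Let $\vartheta\in\{\frac12,1\}$ and $w=w_T^\vartheta$. Uniformly in $T$, on any interval $[0,t_1]$,
\[
\|w\,(K*h)\|_2+\|w\,(K_1*h)\|_3\lesssim\|wh\|_2,\qquad \|w\,(K_1*h)\|_2\lesssim\|wh\|_{3/2}.
\]
Moreover, if $\|h\|_{L^r(T,\infty)}\le\phi(T)$ for all $T$ and $(1+T)^{\vartheta p}\phi(T)$ is nondecreasing, then $\|w_T^\vartheta h\|_r\lesssim\phi(T)$.
\end{lem}
\begin{proof}
For $\tau\le t$ we have $w(t)\le(\frac{1+t}{1+\tau})^qw(\tau)$. Where $1+\tau\ge\frac12(1+t)$, the weights are comparable, and we apply the Young or the Hardy--Littlewood--Sobolev inequality. The remaining region contributes at most $C\mathcal I(t)$ for $K$ and $C(1+t)^{1/6}\mathcal I(t)$ for $K_1$, where
\[
\mathcal I(t)=(1+t)^{q-1}\int_0^t(1+\tau)^{-q}w|h|\,d\tau .
\]
Let $r\in\{\frac32,2\}$, so that $q<1-\frac1r$. The inequalities of Hardy and H\"older give $\|\mathcal I\|_r\lesssim\|wh\|_r$ and $\mathcal I(t)\lesssim(1+t)^{-1/r}\|wh\|_r$. These imply the three bounds, since $\frac16=\frac12-\frac13=\frac23-\frac12$. The last assertion follows by a dyadic decomposition of $[0,T]$, since $p<q$.
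\end{proof}

\begin{lem}\label{tail}
Let $\vec v$ be real with $\|\vec v\|_s\le1$, and let $\psi(t)=\e^{-\ii tB}P_c(Bv_0+\ii v_1)$. Then
\[
\|w_T[\psi]\|_{L^2_t}\lesssim(1+T)^{-s},\qquad \|w_T^{1/2}B^{-1}\psi\|_{L^3_tL^6_x}\lesssim(1+T)^{-s/2}.
\]
\end{lem}
\begin{proof}
Let $B_0=\sqrt{m^2-\Delta}$. We have $\|\jx^{-2}\int_{S^2}\e^{\ii rx\cdot\sigma}h(\sigma)\,d\sigma\|_2\lesssim\langle r\rangle^{-1}\|h\|_2$, trivially for $r\le1$ and by the trace lemma for $r\ge1$. Plancherel's theorem in $t$ therefore gives
\begin{equation}\label{pl}
\|\jx^{-2}\e^{-\ii tB_0}\phi\|_{L^2L^2}^2\lesssim\int\frac{|k|}{\langle k\rangle}|\hat\phi(k)|^2dk .
\end{equation}
Suppose first that $\vec v$ is supported in $|x|\le R$, where $1\le R\le T$, and that $\|\vec v\|_\cH\le1$. Put $\phi=B_0v_0+\ii v_1$, so that $\|\jx\phi\|_2\lesssim R$. Split $\hat\phi$ smoothly at $|k|\approx R/T$. By \eqref{pl} the low part contributes $O((R/T)^{1/2})$. In the high part we integrate by parts once, using the vector field $k\sqrt{m^2+|k|^2}/|k|^2$. By \eqref{pl} and Hardy's inequality, the square of its norm on $t>T$ is at most
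\[
\frac C{T^2}\int_{|k|\gtrsim R/T}\frac{\langle k\rangle}{|k|}\Big(|\hat\phi|^2+|\nabla\hat\phi|^2+\frac{|\hat\phi|^2}{|k|^2}\Big)dk\lesssim\frac RT .
\]
Thus $h(t)=[\e^{-\ii tB_0}\phi]$ satisfies $\|h\|_{L^2(T,\infty)}\lesssim(R/T)^{1/2}$.

A general $\vec v$ is the sum of dyadic pieces of norm $O(R^{-s})$ with $R\le T$ and of an exterior piece of norm $O((1+T)^{-s})$. Summation gives $\|h\|_{L^2(T,\infty)}\lesssim(1+T)^{-s}$. If $v(t)$ is the solution with $V=0$, then
\[
\psi=P_c(Bv+\ii\partial_tv)-\ii\int_0^t\e^{-\ii(t-\tau)B}P_cVv\,d\tau .
\]
Hence $[\psi]\lesssim h+K*h$, and the first bound follows from Lemma \ref{conv}.

For the second bound let $\vec v$ again be a normalized piece supported in $|x|\le R$, now with $R^2\le T$. Then $\phi=Bv_0+\ii v_1$ satisfies $\|\phi\|_{6/5}\lesssim\|\langle x/R\rangle^{-2}\|_3\lesssim R$. Split $\phi$ at frequency $\mu\ge1$. Apply \eqref{d2} with $\vartheta=\frac12$ to the low part and \eqref{str} to the high part. This gives
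\[
\|B^{-1}\psi\|_{L^3((T,\infty);L^6)}\lesssim T^{-1/2}\mu^{1/2}R+\mu^{-1/3}\lesssim(R^2/T)^{1/5}
\]
for $\mu=(T/R^2)^{3/5}$. Sum over dyadic $R\le T^{1/2}$, use \eqref{str} for the exterior piece, and apply Lemma \ref{conv}.
\end{proof}

\subsection{Singular Resolvents}
For $\Omega>m$, the form $\gamma_\Omega(\Phi)=\Im\langle R_\Omega\Phi,\Phi\rangle$ is nonnegative on $P_c\cS$. Its null space is identified by an argument of Agmon \cite{Ag}.

\begin{lem}\label{div}
The null space of $\gamma_\Omega$ is $\mathcal K_\Omega:=(B-\Omega)P_c\cS$.
\end{lem}
\begin{proof}
If $\Phi=(B-\Omega)\Psi$, then $R_\Omega\Phi=\Psi$, and $\langle\Psi,\Phi\rangle$ is real. Conversely, put $v=(B^2-\Omega^2-\ii0)^{-1}\Phi$ and $h=\Phi-Vv\in\cS$. Then $v=(B_0^2-\Omega^2-\ii0)^{-1}h$, and
\[
\gamma_\Omega(\Phi)=2\Omega\Im\langle v,\Phi\rangle=2\Omega\Im\langle v,h\rangle=c_\Omega\int_{|k|^2=\Omega^2-m^2}|\hat h|^2,\qquad c_\Omega>0 .
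\]
If this vanishes, then $\hat h$ is divisible in $\cS$ by $|k|^2+m^2-\Omega^2$. So $v\in P_c\cS$ and $\Phi=(B-\Omega)(B+\Omega)v$.
\end{proof}

\subsection{Global Well-Posedness}
Small data in $\cH$ give global solutions with $\sup_t\|\vec u(t)\|_\cH\lesssim\|\vec u_0\|_\cH$, and these depend continuously on the data, locally uniformly in time; see \cite[Section 3]{BC}. Higher Sobolev regularity persists, and the speed of propagation is one.

\section{Normal Form Transformation}\label{sec:nf}
\subsection{Hamiltonian Structure}
Let $\varphi_{jk}$ be real orthonormal eigenfunctions. The function $(B^{1/2}u+\ii B^{-1/2}\partial_tu)/\sqrt2$ can be written as $\sum\xi_{jk}\varphi_{jk}+f$ with $f\in P_cH^{1/2}$. Equation \eqref{NLKG} becomes $\ii\dot\xi=\partial_{\bar\xi}H$, $\ii\dot f=\nabla_{\bar f}H$, where
\[
H=H_L-\frac\lambda4\int u^4,\qquad H_L=E+\langle Bf,f\rangle,\qquad E=\sum_{N\in\cN}E_N,\qquad E_N=\sum_{N_j=N}\omega_j|\xi_j|^2 .
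\]
Here $\xi_j=(\xi_{jk})_k$. We put $z=(\xi,f)$, $[z]=|\xi|+[f]$ and $U=\sqrt2\Re B^{-1/2}f$.

A monomial $M=\xi^\mu\bar\xi^\nu$ has the \emph{frequency} $\Omega=\sum\omega_j(\mu_{jk}-\nu_{jk})$. Restricting this sum to the class $N$ defines its partial frequency $\Omega_N$. We call $M$ \emph{resonant} if it has odd degree and $\Omega>m$.

A map $\cT$ is \emph{admissible} if it is a finite composition of time-one flows of real homogeneous polynomials $\chi_0(\xi)+2\Re\langle\chi_1(\xi),f\rangle$ of even degree at least $4$, with coefficients of $\chi_1$ in $P_c\cS$. These coefficients span a finite dimensional space $W$. Near the origin, $\cT$ is an odd analytic canonical map of $(\xi,\Pi f)$, where $\Pi$ is the projection onto $W$, and it leaves $(1-\Pi)f$ unchanged. The equations of the flows show that $(\xi',f')=\cT(\xi,f)$ satisfies
\begin{equation}\label{near}
|\xi'-\xi|\lesssim|\xi|^2[z],\qquad f'-f\in W,\qquad|f'-f|\lesssim|\xi|^3 .
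\end{equation}
In particular $\|P_d\vec u\|_\cH\approx|\xi|\approx E^{1/2}$ in the new variables as well.

\subsection{Normal Form Transformation}
\begin{prop}\label{nf}
For each $\Omega>m$ choose a subspace $W_\Omega$ with $W_\Omega+\mathcal K_\Omega=P_c\cS$. There is an admissible map after which the equations read
\begin{align}
\ii\dot\xi&=\omega\xi+\partial_{\bar\xi}\big(Z_0(\xi)+2\Re\langle G(\xi),f\rangle\big)+r,\label{xi}\\
\ii\dot f&=Bf+G(\xi)+F-\tfrac\lambda{\sqrt2}B^{-1/2}P_cU^3,\qquad F=F_0-\tfrac{3\lambda}{\sqrt2}B^{-1/2}P_c(v^2U+vU^2).\label{f}
\end{align}
Here $Z_0$ is real and is a sum of monomials of frequency $0$ and of even degree between $4$ and $4N_n+2$. Next, $G=\sum_{\Omega>m}G_\Omega$, where $G_\Omega$ is a sum of monomials of frequency $\Omega$ and of odd degree between $3$ and $2N_n+1$, with coefficients in $W_\Omega$. Finally, $v$ and $F_0$ take values in a fixed finite dimensional subspace of $\cS$, and
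\[
|v|\lesssim|\xi|,\qquad|F_0|\lesssim|\xi|^{2N_n+3}+[z]^2[f],\qquad|r|\lesssim|\xi|^{4N_n+3}+|\xi|^{2N_n+2}[f]+[z][f]^2 .
\]
\end{prop}
\begin{proof}
After any admissible map we have $u=v+U$, where $v(\xi,\Pi f)=O(|\xi|)$ is analytic with values in a finite dimensional space of real Schwartz functions. The functions $H_L\circ\cT-H_L$, $\int v^4$ and $\int v^3U$ depend on $f$ only through finitely many scalar products with Schwartz functions. After enlarging $W$ we therefore have
\[
H\circ\cT=H_L+\mathcal A(\xi,\Pi f)-\frac\lambda4\int(6v^2U^2+4vU^3+U^4),
\]
with $\mathcal A$ analytic, even, and vanishing to fourth order.

Composition with the flow of a polynomial $\chi$ of degree $2k$ changes the Taylor terms of degree $2k$ by $\pm\{H_L,\chi\}$, and it does not change those of lower degree. For a monomial $M$ of frequency $\Omega$, the linear flow gives
\[
\tfrac d{dt}M=-\ii\Omega M,\qquad\tfrac d{dt}\langle M\Psi,f\rangle=\langle\ii M(B-\Omega)\Psi,f\rangle .
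\]
So we can remove the terms $M$ with $\Omega\ne0$, and the terms $2\Re\langle M\Phi,f\rangle$ with $\Phi\in(B-\Omega)P_c\cS$. The latter space is all of $P_c\cS$ if $\Omega<m$. Proceeding by increasing degree, we remove terms of the first kind for $k\le2N_n+1$, and terms of the second kind for $k\le N_n+1$. The value $\Omega=m$ does not occur, by (V4$'$). We arrive at
\[
\mathcal A=Z_0+2\Re\langle G,f\rangle+O\big(|\xi|^{4N_n+4}+|\xi|^{2N_n+3}|\Pi f|+(|\xi|+|\Pi f|)^2|\Pi f|^2\big),
\]
and the remainder is analytic. Differentiation gives the assertions, because $\|\jx^{-4}U\|_{L^2\cap L^3}\lesssim\|\jx^{-4}U\|_{H^{1/2}}\lesssim[f]$.
\end{proof}

Taking $W_\Omega=P_c\cS$ and removing nothing when $\Omega>m$, we obtain the \emph{standard} normal form of \cite{BC,LLY}. If each $W_\Omega$ is an algebraic complement of $\mathcal K_\Omega$, we call the normal form \emph{reduced}.

By (V5$'$), every monomial of $Z_0$ has partial frequencies $0$ and has even degree in each class. Likewise, all monomials of $G_\Omega$ have the same partial frequencies $\Omega_N$, and their degrees in any given class have the same parity.

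\subsection{Fermi's Golden Rule}\label{sec:FGR}
Let $\mathcal V_N$ be the subspace on which $f$ and all modes outside the class $N$ vanish. By (V3), the restriction of $G_\Omega$ to $\mathcal V_N$ has no terms of degree less than $2N+1$. Let $G^N_\Omega$ be its part of degree $2N+1$, and put
\[
\Gamma_N(\zeta)=\sum_{\Omega>m}\gamma_\Omega\big(G^N_\Omega(\zeta)\big),\qquad\zeta\in\mathcal V_N .
\]

\begin{assu}[V6$'$]\label{FGR}
For every $N\in\cN$ we have $\Gamma_N(\zeta)>0$ for all nonzero $\zeta\in\mathcal V_N$.
\end{assu}
For one degenerate eigenvalue, a condition of this type appears in Gang--Weinstein \cite{GW}.

\begin{lem}\label{inv}
$\Gamma_N$ does not depend on the choice of normal form in Proposition \ref{nf}.
\end{lem}
\begin{proof}
Write $z=(\zeta,z^\perp)$ with $\zeta\in\mathcal V_N$. Let $\mathcal B$ act as $\omega_j$ on the modes in $z^\perp$ and as $B$ on $f$. The flow of $Z_0$ preserves $\mathcal V_N$. Hence in any normal form
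\[
\ii\dot z^\perp=\mathcal Bz^\perp+\Big(0,\sum_\Omega G^N_\Omega(\zeta)\Big)+O\big(|\zeta|^{2N+3}+\|z\|^2\|z^\perp\|\big).
\]
Two normal forms, with couplings $G$ and $\tilde G$, are conjugate by an admissible map. Restrict this map to $\mathcal V_N$, and let $\Psi_{k,\Omega}(\zeta)$ be the Taylor terms of its $\perp$ component of odd degree $k$ and frequency $\Omega$. If $k\le2N+1$ and all terms of lower degree vanish, the conjugacy relation in degree $k$ reads
\[
(\mathcal B-\Omega)\Psi_{k,\Omega}=\delta_{k,2N+1}\,(0,G^N_\Omega-\tilde G^N_\Omega).
\]
For $k\le2N-1$ we have $\Omega<m$, and by (V5$'$) the number $\Omega$ is not an eigenvalue of another class. So $\Psi_{k,\Omega}=0$ by induction. The case $k=2N+1$ then shows that $G^N_\Omega-\tilde G^N_\Omega$ takes values in $\mathcal K_\Omega$. Lemma \ref{div} finishes the proof.
\end{proof}

We recall (V6). The \emph{index} of $\xi^\mu\bar\xi^\nu$ is $(\sum_k\mu_{jk},\sum_k\nu_{jk})_{j}$. A resonant monomial is \emph{minimal} if no resonant monomial has a smaller index in the componentwise order. Minimal monomials have degree at most $2N_n+1$ (cf.\ \cite[Lemma 6.1]{LLY}). Condition (V6) says that, in the standard normal form and for each minimal index, the coefficients in $G$ of the monomials with this index have a positive definite Gram matrix with respect to $\gamma_\Omega$.

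Under (V5), the only monomials of degree $2N_j+1$ and frequency $(2N_j+1)\omega_j$ are the $\xi_j^\mu$, and they are minimal. Hence (V5) and (V6) imply (V6$'$).

From now on we use the standard normal form if (V5) and (V6) hold, and a reduced one otherwise. Put
\[
D=\sum_\Omega|G_\Omega(\xi)|^2,\qquad D_\Omega=\gamma_\Omega(G_\Omega(\xi)),\qquad d=D^{1/2}+[f].
\]

\begin{lem}\label{coer}
For small $\xi$,
\begin{equation}\label{co}
\sum_{N\in\cN}E_N^{2N+1}\lesssim D,\qquad|G_\Omega|^2\lesssim D_\Omega+|\xi|^4D .
\end{equation}
Under {\rm(V5)} and {\rm(V6)}, a resonant monomial $M$ of frequency $\Omega$ satisfies $|M|^2\lesssim D_\Omega$ if it is minimal, and $|M|^2\lesssim|\xi|^4D$ if it is not.
\end{lem}
\begin{proof}
Suppose $G^N_\Omega\ne0$. Then the class $N$ factor of each monomial of $G_\Omega$ has odd degree and frequency $\Omega>m$. Its degree is therefore at least $2N+1$, and $G_\Omega=G_\Omega^N+O(|\xi|^2E_N^{N+1/2})$. The first bound now follows from (V6$'$) and homogeneity.

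In a reduced normal form, $G_\Omega$ takes values in a finite dimensional space on which $\gamma_\Omega$ is definite. Hence $|G_\Omega|^2\approx D_\Omega$.

Now assume (V5) and (V6). Let $(\mathbf a,\mathbf b)$ be a minimal index, with frequency $\Omega$. By minimality $\mathbf a$ and $\mathbf b$ have disjoint supports. By (V5), every index in $G_\Omega$ is thus of the form $(\mathbf a+\mathbf c,\mathbf b+\mathbf c)$ with $\mathbf c\ge0$. The terms with $\mathbf c\neq0$ are smaller by a factor $|\xi|^2$, so (V6) gives $D_\Omega\approx\prod_j|\xi_j|^{2(\mathbf a_j+\mathbf b_j)}$. A resonant monomial that is not minimal is bounded by $|\xi|^2$ times the square root of such a product. This proves the last assertion, which implies the second bound in \eqref{co}.
\end{proof}

In particular $|\xi|^{2N_n+1}\lesssim d\lesssim[z]\lesssim\epsilon$. We shall use
\begin{equation}\label{rem}
|r|\lesssim[z]d^2,\qquad\|\jx^4F\|_2+\|BF\|_{6/5}\lesssim[z]^2d .
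\end{equation}
For the term $vU^2$ we have applied, with $\phi=\jx^{-4}U$, the Sobolev inequality $\|\phi^2\|_{H^{-1/2}}\lesssim\|\phi\|_3^2$ and the fractional Leibniz rule $\|\phi^2\|_{W^{1/2,6/5}}\lesssim\|\phi\|_{H^{1/2}}\|\phi\|_3$.

\section{Key Resonant Terms and the Energy Balance}\label{sec:bal}
As in \cite{SW,BC}, we subtract the leading outgoing wave from $f$. Set
\[
g=f+\sum_\Omega R_\Omega G_\Omega(\xi),\qquad J_\Omega=\Big(\frac d{dt}+\ii\Omega\Big)G_\Omega(\xi(t)),\qquad b=\sum_\Omega|J_\Omega|+[z]^2d .
\]
Then $d\lesssim D^{1/2}+[g]$. Let $\mathcal L$ denote differentiation along the Hamiltonian flow of $Z_0$. It preserves frequencies and raises degrees by at least two. By \eqref{xi} and \eqref{rem}, the functions $h_k=\e^{\ii\Omega t}(\mathcal L^kG_\Omega)(\xi(t))$ satisfy
\begin{equation}\label{hk}
\dot h_k=h_{k+1}+O(|\xi|^2[z]^2d),\qquad|J_\Omega|=|\dot h_0| .
\end{equation}

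\begin{lem}\label{interp}
For every $\eta>0$ there is a real polynomial $Q_\eta(\xi)=O_\eta(|\xi|^8)$ such that $b^2\le\eta d^2+\frac d{dt}Q_\eta$, provided $\epsilon$ is small in terms of $\eta$.
\end{lem}
\begin{proof}
Fix $\Omega$ and let $\eta\le\frac14$. Put $c_k=\eta^{-k^2}$, so that $c_k=\eta\sqrt{c_{k-1}c_{k+1}}$. Let $Q=\sum_{k=1}^{N_n}c_k\Re\langle h_{k-1},h_k\rangle$, which is a polynomial in $\xi$ and $\bar\xi$. We have
\[
c_k|h_{k-1}||h_{k+1}|\le\tfrac\eta2\big(c_{k-1}|h_{k-1}|^2+c_{k+1}|h_{k+1}|^2\big),\qquad|h_{N_n+1}|\lesssim|\xi|^{2N_n+5}\lesssim\epsilon^2d .
\]
Hence \eqref{hk} gives $\dot Q\ge\frac12\sum_{k=1}^{N_n}c_k|h_k|^2-|h_0|^2-C_\eta\epsilon^4d^2$. It follows that
\[
|h_1|^2\le2\eta\big(|G_\Omega|^2+\dot Q+C_\eta\epsilon^4d^2\big).
\]
Since $b\lesssim\sum_\Omega|h_1|+\epsilon^2d$, it remains to sum over $\Omega$ and to rescale $\eta$.
\end{proof}

Each $E_N$ Poisson commutes with $Z_0$. Thus \eqref{xi} yields
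\begin{equation}\label{EN}
\dot E_N=-2\sum_\Omega\Omega_N\Im\langle G_\Omega,f\rangle+O(E_N^{1/2}[z]d^2).
\end{equation}
Insert $f=g-\sum R_{\Omega'}G_{\Omega'}$. The term $\Omega'=\Omega$ gives $D_\Omega$. For $\Omega'\ne\Omega$, the function $P=\langle G_\Omega,R_{\Omega'}G_{\Omega'}\rangle$ satisfies $\dot P=-\ii(\Omega-\Omega')P+O(|J_\Omega||G_{\Omega'}|+|G_\Omega||J_{\Omega'}|)$. Therefore, for some polynomial $Q_\Omega=O(|\xi|^6)$,
\begin{equation}\label{flux}
\Im\langle G_\Omega,f\rangle=D_\Omega+\dot Q_\Omega+O\big(|G_\Omega|([g]+b)+|J_\Omega|d\big).
\end{equation}

\begin{prop}\label{bal}
There are constants $A\ge2$ and $c,C>0$ with the following property. Put $L_N=E-AE_{<N}$. For every $\Lambda\ge1$ there are polynomials $\tilde E=E+O_\Lambda(E^3)$ and $\tilde L_N=L_N+O_\Lambda(E^3)$ such that, for $\epsilon$ small in terms of $\Lambda$,
\begin{align}
\tfrac d{dt}\tilde E&\le-cd^2-\Lambda b^2+C[g]^2,\label{up}\\
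\tfrac d{dt}\tilde L_N&\ge cd^2-C[g]^2-CE^{2N+1}.\label{low}
\end{align}
\end{prop}
\begin{proof}
Sum \eqref{EN} over $N$, and use \eqref{flux}, \eqref{co} and $d^2\lesssim D+[g]^2$. We obtain
\[
\tfrac d{dt}\big(E+O(|\xi|^6)\big)\le-2cd^2+C([g]^2+b^2).
\]
Lemma \ref{interp} with $\eta=c/(C+\Lambda)$ gives \eqref{up}.

For $L_N$ the leading term is $2\sum_\Omega(A\Omega_{<N}-\Omega)D_\Omega$, where $\Omega_{<N}=\sum_{N'<N}\Omega_{N'}$. Suppose that $G_\Omega$ contains a monomial of degree at most $2N-1$. The classes $N'\ge N$ contribute less than $m$ to its frequency, so $\Omega_{<N}>\Omega-m>0$. We choose $A$ so that $A\Omega_{<N}-\Omega\ge1$ for all such pairs $(N,\Omega)$. For every other $\Omega$ we have $D_\Omega\lesssim E^{2N+1}$. Hence the leading term is at least $2\sum D_\Omega-CE^{2N+1}$, and we conclude as before.
\end{proof}

Until the end of the proof of Theorem \ref{law}, all constants without a subscript are independent of $\Lambda$. The parameter $\Lambda$ is taken large, and then $\epsilon_0$ small.

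\section{Estimates of the Continuum Mode}\label{sec:rad}
Define
\[
\Theta(T)=\int_T^\infty[g]^2dt,\qquad\cM(T)=\sup_{0\le\tau\le T}\Big(\frac{1+\tau}{1+T}\Big)^{2p}E(\tau).
\]
\begin{prop}\label{mem}
For all $T\ge0$ we have $\Theta(T)\lesssim\rho(T)^2+\Lambda^{-1}\cM(T)$.
\end{prop}
\begin{proof}
Put $w=w_T$, $y=\|U\|_6$, $f_{\rm lin}=\e^{-\ii tB}f(0)$ and $y_{\rm lin}=\|B^{-1/2}f_{\rm lin}\|_6$. By \eqref{near}, $f(0)$ differs from its value in the original variables by $O(\epsilon^3)$ in $\cS$. Lemma \ref{tail} in case (b), and \eqref{d1} in case (a), therefore give
\begin{equation}\label{lin}
\|w[f_{\rm lin}]\|_2\lesssim\rho(T),\qquad\|w^{1/2}y_{\rm lin}\|_3^2\lesssim\beta\rho(T).
\end{equation}
In the Duhamel formula for \eqref{f} we integrate the terms $G_\Omega$ by parts in time. The result is
\begin{equation}\label{duh}
g(t)=f_{\rm lin}+\sum_\Omega\e^{-\ii tB}R_\Omega G_\Omega(\xi(0))+\int_0^t\e^{-\ii(t-\tau)B}\Big(\sum_\Omega R_\Omega J_\Omega-\ii F+\tfrac{\ii\lambda}{\sqrt2}B^{-1/2}P_cU^3\Big)d\tau .
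\end{equation}
H\"older's inequality gives $\|U^3\|_{W^{1,6/5}}\lesssim\epsilon y^2$, and we have $[\phi]\lesssim\|\phi\|_6$. Apply \eqref{d2} with $\vartheta=\frac12$, \eqref{d3}, \eqref{d4} and \eqref{rem} to \eqref{duh} and to the Duhamel formula for $f$. We find
\[
[g]\lesssim[f_{\rm lin}]+\epsilon^3K+K*b+\epsilon K_1*y^2,\qquad y\lesssim y_{\rm lin}+K_1*d+\epsilon K_1*y^2 .
\]
Take all time norms on a bounded interval $[0,t_1]$ on which $\|y\|_3\le1$. As $y\lesssim\epsilon$, we also have $\|y\|_6\lesssim1$, and hence $\|w^{1/2}y^2\|_2\lesssim\|w^{1/2}y\|_3$. Lemma \ref{conv} and \eqref{lin} now yield
\begin{align}
\|w[g]\|_2&\lesssim\rho(T)+\|wb\|_2+\epsilon\|w^{1/2}y\|_3^2,\label{m1}\\
\|w^{1/2}y\|_3^2&\lesssim\beta\rho(T)+\|d\|_2\|wd\|_2 .\label{m2}
\end{align}
Next we multiply \eqref{up} by $w^2$ and integrate. Since $p<q$, we have $w(0)^2E(0)+\int(w^2)'E\lesssim\cM(T)$. Therefore
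\begin{equation}\label{m3}
\|wd\|_2^2+\Lambda\|wb\|_2^2\lesssim\cM(T)+\|w[g]\|_2^2 .
\end{equation}

First take $T=0$, so that $w=1$. For large $\Lambda$, \eqref{m1} and \eqref{m3} give $\|d\|_2\lesssim\epsilon$. Then \eqref{m2} gives $\|y\|_3\lesssim\epsilon$. By continuity these bounds hold for every $t_1$.

For general $T$, and $\epsilon^4\le\Lambda^{-1}$, we now obtain
\[
\|w[g]\|_2\lesssim\rho(T)+\|wb\|_2+\epsilon^2\|wd\|_2\lesssim\rho(T)+\Lambda^{-1/2}\big(\cM(T)^{1/2}+\|w[g]\|_2\big).
\]
Absorb the last term and let $t_1\to\infty$.
\end{proof}

\section{Dynamics of the Discrete Modes}\label{sec:ode}
\begin{lem}\label{dyad}
Let $h\ge0$ be bounded on $[0,t_1]$, with $h(t)\lesssim h(\tau)$ for $\tau\le t$. Let $\kappa\ge0$ satisfy $\kappa(t/2)\le2\kappa(t)$. If $\int_{t/2}^th^{2N+1}\lesssim h(t/2)+t\kappa(t)^{4N+2}$ for $t\le t_1$, then $h(t)\lesssim t^{-1/(2N)}+\kappa(t)^2$ for $t\le t_1$.
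\end{lem}
\begin{proof}
The hypotheses give $h(t)\lesssim(h(t/2)/t)^{1/(2N+1)}+\kappa(t)^2$. Put $\phi=t^{-1/(2N)}+\kappa^2$ and $h_*=\sup h/\phi<\infty$. Since $\phi(t/2)\le4\phi(t)$ and $1/t\le\phi^{2N}$, we get $h_*\lesssim h_*^{1/(2N+1)}+1$.
\end{proof}

Let $\cE=E+\rho^2$. With a constant $C_1\ge1$ fixed in the next proof, consider the condition
\begin{equation}\label{trap}
AE_{<N}(t)+C_1\rho(t)^2<\tfrac14E(t).
\end{equation}
Let $T_N\in[0,\infty]$ be the infimum of the times at which it holds. Put $a_N=E(T_N)^{1/2}$ if $T_N<\infty$, and $a_N=0$ otherwise. Note that $T_N$ is nondecreasing in $N$, and that $a_N>0$ exactly when $T_N<\infty$.

\begin{thm}\label{law}
With $S=\sum_NY_N(a_N,\cdot)$ we have, for all $t\ge0$,
\begin{equation}\label{lawE}
\cE(t)^{1/2}\approx S(t)+\rho(t),\qquad\int_t^\infty d^2\lesssim\cE(t).
\end{equation}
If $s\ge\frac1{4N}$, then $E_{\ge N}(t)>0$ for all $t\ge T_N$.
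\end{thm}
\begin{proof}
Let $[0,T^*]$ be an interval on which $\cM\le\Lambda^{1/2}\cE$. For the moment we replace $a_N$ by $0$ when $T_N>T^*$. With $C$ as in Proposition \ref{bal}, put $\hat E=\tilde E+C\Theta$ and $\hat L_N=\tilde L_N-C\Theta$. Then
\begin{equation}\label{hat}
\tfrac d{dt}\hat E\le-cd^2,\qquad\tfrac d{dt}\hat L_N\ge cd^2-CE^{2N+1},\qquad\hat E\ge\tfrac12E,\qquad\hat L_N\le2E .
\end{equation}
By Proposition \ref{mem}, $\Theta\lesssim\rho^2+\Lambda^{-1/2}E$ on $[0,T^*]$. So there is $C_1\ge1$, independent of $\Lambda$, such that on this interval
\begin{equation}\label{close}
|\hat E-E|+|\hat L_N-L_N|\le\tfrac14E+C_1\rho^2 .
\end{equation}
In particular
\begin{equation}\label{mono}
\cE(t)+\int_\tau^\infty d^2\lesssim\cE(\tau),\qquad\tau\le t\le T^* .
\end{equation}

\emph{Upper bound.} Let $t_1\le T^*$. If $t_1<T_{N_1}$, then $E(t_1)\le4C_1\rho(t_1)^2$. Otherwise let $N$ be the largest class with $T_N\le t_1$. By \eqref{mono}, $\cE(t_1)\lesssim\cE(T_N)\lesssim a_N^2$.

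On $[0,t_1]$ we have $E\lesssim E_{\le N}+\rho^2$. This is trivial if $N=N_n$, and otherwise it holds because \eqref{trap} fails for the next class. By \eqref{co} it follows that $\cE^{2N+1}\lesssim d^2+\rho^{4N+2}$ there. Lemma \ref{dyad} and \eqref{mono} give $\cE(t_1)\lesssim t_1^{-1/(2N)}+\rho(t_1)^2$. Altogether, $\cE(t_1)\lesssim Y_N(a_N,t_1)^2+\rho(t_1)^2$.

\emph{Lower bound.} Let $T_N\le T^*$. For $t\le T_N$, \eqref{mono} gives $\cE(t)\gtrsim a_N^2\ge Y_N(a_N,t)^2$. At $t=T_N$, \eqref{close} and the non-strict form of \eqref{trap} give $\hat L_N\ge\frac12a_N^2\ge2\rho^2$.

As long as $\hat L_N\ge\rho^2$, \eqref{close} implies $E\lesssim\hat L_N+E_{<N}$. Moreover $E_{<N}^{2N+1}\lesssim\epsilon^4d^2$ by \eqref{co}. Hence \eqref{hat} becomes the closed inequality $\frac d{dt}\hat L_N\ge-C\hat L_N^{2N+1}$, and so
\begin{equation}\label{closed}
\hat L_N(t)^{-2N}\le\hat L_N(T_N)^{-2N}+Ct .
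\end{equation}
This gives $E(t)\gtrsim Y_N(a_N,t)^2$.

Suppose that $\hat L_N=\rho^2$ at a first time $T'\in(T_N,T^*]$. Multiplying \eqref{closed} by $\rho(T')^{4N}$, we get $1\le2^{-2N}+CT'\rho(T')^{4N}$. If $s\ge\frac1{4N}$ this is impossible, because $t\rho^{4N}\le\beta^{4N}$. If $s<\frac1{4N}$, then $t\rho^{4N}$ is increasing, so $\rho(t)\gtrsim t^{-1/(4N)}\ge Y_N(a_N,t)$ for all $t\ge T'$. In either case $\cE\gtrsim Y_N(a_N,\cdot)^2$ on $[0,T^*]$.

\emph{Closing the bootstrap.} We have shown that $\cE^{1/2}\approx S+\rho$ on $[0,T^*]$, with constants independent of $\Lambda$. The function $(1+t)^p(S+\rho)$ is nondecreasing. Therefore $\cM\le C\cE$ on $[0,T^*]$. Fix $\Lambda$ with $\Lambda^{1/2}>C$. Since $\cM(0)<\cE(0)$, continuity shows that $\cM\le\Lambda^{1/2}\cE$ for all times. The argument above, with $T^*=\infty$, then proves \eqref{lawE}.

Finally, if $s\ge\frac1{4N}$ and $t\ge T_N$, we have seen that $\hat L_N(t)>0$. On the other hand, $E_{\ge N}=0$ would give $\hat L_N\le\tilde L_N\le-E+O(E^3)\le0$.
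\end{proof}

\section{Asymptotic Behavior for Smooth Data}\label{sec:smooth}
In this section we are in case (a), so that $\rho=\beta(1+t)^{-3/10}$ and $\rho_*=\beta K_0$.

\subsection{Pointwise Decay of the Continuum Mode}
Put $\psi=B^{-1/2}f$ and $\mathfrak n=\|\psi\|_\infty+\|B\psi\|_\infty+[B^4\psi]$. Note that $[f]\lesssim\mathfrak n$.

\begin{prop}\label{ptw}
For all $t\ge0$,
\[
\|\psi\|_{H^8}\lesssim\epsilon,\qquad\mathfrak n\lesssim\rho_*+K_0*D^{1/2},\qquad\|U\|_8\lesssim\beta K+K*D^{1/2}.
\]
\end{prop}
\begin{proof}
We have $\ii\dot\psi=B\psi+B^{-1}P_c(F_1+F_2)$, with $F_1=B^{1/2}(G+F)$ and $F_2=-\lambda U^3/\sqrt2$. Work on a bounded interval on which $\|\psi\|_{H^8}\le\epsilon^{1/2}$. The form of $F$ and the standard product estimates give
\begin{align*}
\|\jx^4F_1\|_{H^4}&\lesssim D^{1/2}+\epsilon\mathfrak n,&\|F_2\|_{W^{8,1}}&\lesssim\|U\|_{H^8}^2\|U\|_\infty\lesssim\epsilon\mathfrak n,\\
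\|\jx^4F_1\|_{H^7}&\lesssim d+\epsilon[B^8\psi],&\|F_2\|_{H^7}&\lesssim\mathfrak n^2\|\psi\|_{H^8}.
\end{align*}
We use \eqref{d3} for the contribution of $F_1$ to $[B^4\psi]$. For all other contributions we use \eqref{d1}, noting that $B^4$ and $B^8$ are differential operators. This gives $\mathfrak n\lesssim\rho_*+K_0*(D^{1/2}+\epsilon\mathfrak n)$. Since $K_0*K_0\lesssim K_0$, iteration yields the bound for $\mathfrak n$.

In particular $\|\mathfrak n\|_{L^2_t}\lesssim\epsilon$, by \eqref{lawE}. Then \eqref{kato}, applied to $B^8\psi$, gives $\|\psi\|_{H^8}\lesssim\epsilon$ and closes the bootstrap. Finally, \eqref{d1} with $r=8$ gives $\|U\|_8\lesssim\beta K+K*(D^{1/2}+\epsilon\mathfrak n)$, and $K*K_0\lesssim K$.
\end{proof}

\subsection{The Radiation Dominated Regime}
\begin{prop}\label{sharp}
For all $t\ge0$ we have $E^{1/2}+\rho_*\approx S+\rho_*$.
\end{prop}
\begin{proof}
By \eqref{lawE} there is $C_2$ such that $E^{1/2}\approx S$ whenever $S\ge C_2\rho$. The ratio $S/\rho$ is nondecreasing. Let $T^\sharp\in[0,\infty]$ be the first time at which it is at least $C_2$. Only the times before $T^\sharp$ remain to be treated, so assume $T^\sharp>0$.

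Fix a finite $T\le T^\sharp$. On $[0,T]$ we have $|\xi|\lesssim\rho$. Put
\[
a=E(T)^{1/2},\qquad\phi=a+\rho_*,\qquad h_*=\sup_{[0,T]}E^{1/2}/\phi .
\]
Since $D^{1/2}\lesssim|\xi|^3$, Proposition \ref{ptw} gives both $[f]\lesssim\beta(1+t)^{-9/10}$ and $[f]\lesssim(1+h_*)\phi$. By \eqref{xi} and \eqref{rem},
\[
\Big|\frac d{dt}E^{1/2}\Big|\lesssim|\xi|\big(|\xi|[f]+[f]^2+|\xi|^6\big)+[f]^3\lesssim\beta^2(1+t)^{-6/5}(1+h_*)\phi .
\]
Integrate from $t$ to $T$, using that $\phi$ decreases. We get $|E(t)^{1/2}-a|\lesssim\beta^2(1+h_*)\phi(t)$. Hence $h_*\lesssim1$, and $E^{1/2}+\rho_*\approx a+\rho_*$ on $[0,T]$.

If $S\equiv0$, let $T\to\infty$; then $a\to0$, and the claim follows. Otherwise $T^\sharp$ is finite, and we take $T=T^\sharp$, so that $a\approx S(T)$. From $Y_N(a_N,T)\le C_2\beta(1+T)^{-3/10}$ we get $TY_N(a_N,T)^{4N}\le\frac12$, that is, $a_N^{4N}T\le1$. This holds for every $N$, so $S\approx S(T)\approx a$ on $[0,T]$.
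\end{proof}

\subsection{The Faster Classes}
Put $\sigma=S+\rho$ and
\[
\kappa=\min\Big\{\beta,\ (1+t)^{-1/4}+\sum_{N\ge3}Y_N(a_N,t)^3\Big\}.
\]
Both functions are nonincreasing. The products $(1+t)^{3/10}\sigma$ and $(1+t)^{1/4}\kappa$ are nondecreasing, and $\rho+\sigma^3\lesssim\kappa$. Consequently $K*\sigma^3\lesssim\sigma^3$, and Proposition \ref{ptw} gives $[z]\lesssim\sigma$.

\begin{prop}\label{fast}
Under {\rm(V5)} and {\rm(V6)}, the function $I=E_{\le N}$ satisfies
\[
I(t)\lesssim\min\big\{I(0)+\beta^2,\ t^{-1/(2N)}+\kappa(t)^2\big\}.
\]
\end{prop}
\begin{proof}
By (V5), $|\partial_{\bar\xi_j}Z_0|\lesssim|\xi|^2|\xi_j|$. Lemma \ref{coer} and \eqref{hk} therefore give
\begin{equation}\label{J}
|G_\Omega|\lesssim D_\Omega^{1/2}+\sigma^2d,\qquad|J_\Omega|\lesssim\sigma^2D_\Omega^{1/2}+\sigma^4d,\qquad b\lesssim\sigma^2d .
\end{equation}
Next, by interpolation and Proposition \ref{ptw},
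\[
\|U^3\|_{W^{4,8/7}}\lesssim\|U\|_{H^4}\|U\|_{16/3}^2\lesssim\|U\|_8^{5/3}\lesssim\beta K+\sigma^2\,(K*D^{1/2})\lesssim\beta K+K*(\sigma^2d).
\]
We use \eqref{d1} with $r=8$ for the cubic term in \eqref{duh}, and obtain $[g]\lesssim\beta K+K*(\sigma^2d)$. By \eqref{lawE}, $\int_T^\infty d^2\lesssim\sigma(T)^2$. Hence Lemma \ref{conv} yields
\begin{equation}\label{tails}
\int_T^\infty\big([g]^2+\sigma^4d^2\big)\lesssim\kappa(T)^2,\qquad\int_T^\infty\sigma d^2\lesssim\kappa(T).
\end{equation}

By \eqref{J}, the error in \eqref{flux} is at most $\frac12D_\Omega+C([g]^2+\sigma^4d^2)$. Suppose that $\Omega_{\le N}<0$. Then each monomial of $G_\Omega$ contains a factor $\bar\xi_{ik}$ with $N_i\le N$ and a factor $\xi_{jl}$ with $N_j>N$. Deleting both raises the frequency, so the monomial is not minimal. (This is the observation behind \cite[Lemma 6.2]{LLY}.) Hence $D_\Omega\lesssim\sigma^4d^2$ for such $\Omega$. The pure harmonics give $\sum_{\Omega_{\le N}>0}D_\Omega\gtrsim I^{2N+1}$. Thus \eqref{EN} implies
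\[
\tfrac d{dt}\big(I+O(|\xi|^6)\big)\le-cI^{2N+1}+C\big([g]^2+\sigma^4d^2+I^{1/2}\sigma d^2\big).
\]
Integrating, and using \eqref{tails} and Young's inequality, we find
\[
\sup_{t\ge T}I+\int_T^\infty I^{2N+1}\lesssim I(T)+\kappa(T)^2 .
\]
The case $T=0$ is the first bound. Lemma \ref{dyad} with $h=I+\kappa^2$ gives the second.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:end}
\begin{proof}[Proof of Theorem \ref{main}]
Recall that $\|P_d\vec u\|_\cH\approx E^{1/2}$. Part (i) is Theorem \ref{law} in case (b) and Proposition \ref{sharp} in case (a).

For (ii), note that $S\lesssim Y_{N_n}(\epsilon,\cdot)$, and that $\rho_*\le\frac\beta\epsilon Y_{N_n}(\epsilon,\cdot)$ when $\varsigma\ge\frac1{4N_n}$. This gives the upper bound. Under the additional hypothesis, $E(0)\approx\epsilon^2$ and $E_{<N_n}(0)^{1/2}+\beta\lesssim\delta\epsilon+\epsilon^3$. For small $\delta$, condition \eqref{trap} thus holds at $t=0$ with $N=N_n$. Hence $a_{N_n}\approx\epsilon$, and $\rho_*$ can be absorbed in (i).

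For (iii), \eqref{near} and Propositions \ref{ptw} and \ref{sharp} give
\[
\|P_c\vec u\|_\infty\lesssim\mathfrak n+|\xi|^3\lesssim\rho_*+S^3+K_0*(S+\rho_*)^3\lesssim\rho_*+S^3 .
\]
The second claim follows from (i), since $\|P_d\vec u\|_\cH\lesssim\|\vec u\|_\infty$.

For (iv), \eqref{near} shows that $\|P_{\le N}\vec u\|_\cH\lesssim E_{\le N}^{1/2}+\sigma^3$ and $E_{\le N}(0)^{1/2}\lesssim\|P_{\le N}\vec u_0\|_\cH+\epsilon^3$. We conclude by Proposition \ref{fast}, because $\sigma^3\lesssim\kappa\lesssim\min\{\beta,t^{-1/(4N)}+S^3\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Part (i) follows from Theorem \ref{main}(iii). The type is at least $N\in\cN$ if and only if the strict inequality \eqref{trap} holds at some time. By continuous dependence this is an open condition on the data. It holds at $t=0$ for small nonzero data in the range of $P_N$, so the type $N_n$ occurs.

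For the other types we use a topological shooting argument, of the kind used for instance in \cite{CMM}. Let $N\in\{0\}\cup\cN$ with $N<N_n$, and let $N^+$ be the next class. We interpret $P_{>0}$ as $P_d$. Fix $\vec h$ with $P_{>N}\vec h=0$ and with $\eta=\|\vec h\|_X>0$ small. Consider the data $\vec h+\vec\zeta$, where $\vec\zeta$ runs over the ball of radius $R\eta$ in the finite dimensional range of $P_{>N}$. Let $\xi_{>N}(t;\vec\zeta)$ denote the normal form variables of the classes above $N$.

On the boundary of the ball we have $E(0)\gtrsim R^2\eta^2$ and $E_{<N^+}(0)+\beta^2\lesssim\eta^2+(R\eta)^6$. For a large fixed $R$ and small $\eta$, condition \eqref{trap} for $N^+$ therefore holds there at $t=0$. By Theorem \ref{law}, $\xi_{>N}(t;\vec\zeta)\ne0$ on the boundary for all $t\ge0$. The map $\xi_{>N}(0;\cdot)$ differs from a linear isomorphism by $O((R\eta)^3)$, so its Brouwer degree is $\pm1$. By homotopy invariance, for every integer $k\geq1$ there is $\vec\zeta_k$ with $\xi_{>N}(k;\vec\zeta_k)=0$.

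Let $\vec\zeta_\infty$ be the limit of a subsequence. Suppose that $\vec h+\vec\zeta_\infty$ has type at least $N^+$. Then \eqref{trap} for $N^+$ holds at some time $T$ for this datum, and hence also for $\vec h+\vec\zeta_k$ with $k>T$ large in the subsequence. This contradicts the last assertion of Theorem \ref{law}. So the type is at most $N$.

If $N\ge1$, choose $\vec h$ in the range of $P_N$. Then $\beta=\epsilon^3$ and $E_{<N}(0)\lesssim\epsilon^6$, so \eqref{trap} holds for $N$ at $t=0$, and the type is exactly $N$. This proves (ii). The case $N=0$ gives the existence statement in (iii).

Finally let $u$ and $\tilde u$ both be of type $0$. By (i) and the energy bound, $\|u\|_6\le\|u\|_2^{1/3}\|u\|_\infty^{2/3}\lesssim\epsilon_0(1+t)^{-1}$, and the same holds for $\tilde u$. With $Z=\sup_{t\ge0}\|\vec u-\vec{\tilde u}\|_\cH$ we get $\|u^3-\tilde u^3\|_{L^1L^2}\lesssim\epsilon_0^2Z$. We integrate the equation for the continuous part of the difference from $t=0$. We integrate the equation for the discrete part from $t=\infty$, where it vanishes. This gives
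\[
Z\lesssim\|P_c(\vec u_0-\vec{\tilde u}_0)\|_\cH+\epsilon_0^2Z,\qquad\|P_d(\vec u_0-\vec{\tilde u}_0)\|_\cH\lesssim\epsilon_0^2Z .
\]
Uniqueness and Lipschitz continuity follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{opt}]
Fix a real $\phi\in C_c^\infty$ with $P_d\phi\ne0$. Solve \eqref{NLKG} backward from $\vec u(T)=(a\phi,0)$. Then $\|\vec u_0\|_\cH\lesssim a$, and $\vec u_0$ is supported in $|x|\le T+C$. Hence $\|\vec u_0\|_s\lesssim a(1+T)^s$, and it suffices to take $a=c\epsilon(1+T)^{-s}$. This rules out the uniform bound for $s<\frac1{4N_n}$. For $s\ge\frac1{4N_n}$ the bound is Theorem \ref{main}(ii), since $\|\cdot\|_s$ increases with $s$.
\end{proof}

\end{document}
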